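\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wI}{\widehat{I}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Computability of noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burnik and Iljazovi\'c proved that a semi-computable 1-manifold with finitely many components and semi-computable boundary is computable. We prove this for topological manifolds of every dimension, with no condition at infinity, and show that the boundary is then computable as well. We also prove the converse for each individual homeomorphism type which has such a presentation. If the boundary is assumed to be computable, the exact condition is weaker: all but finitely many components are rays. The same questions are settled for all locally finite graphs.
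\end{abstract}

\maketitle

\section{Introduction}

To compute a closed set $S\subseteq\R^m$ we need two enumerations: one of rational balls which exhaust the complement of $S$, and one of all rational balls which meet $S$. The zero set of a computable function always admits the first, but it need not admit the second. Miller \cite{Mi} discovered that the topology of $S$ can close this gap: for spheres, the first enumeration yields the second. Iljazovi\'c \cite{I13} extended this to compact manifolds with computable boundary in any computable metric space.

For noncompact sets, Burnik and Iljazovi\'c \cite{BI} introduced the notions of a c.c.b.\ (computable compact on closed balls) set and a semi-c.c.b.\ set. In $\R^m$ these are the computable closed sets and the co-computably enumerable sets. For a manifold $S$ there are three implications to consider:
\begin{align}
S\text{ semi-c.c.b.}&\ \Longrightarrow\ S\text{ c.c.b.},\label{i1}\\
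S\text{ and }\partial S\text{ semi-c.c.b.}&\ \Longrightarrow\ S\text{ c.c.b.},\label{i2}\\
S\text{ semi-c.c.b.\ and }\partial S\text{ c.c.b.}&\ \Longrightarrow\ S\text{ c.c.b.}\label{i3}
\end{align}
The main theorem of \cite{BI} is that (\ref{i2}) holds for 1-manifolds with finitely many components. That paper also gives a union of infinitely many lines for which (\ref{i3}) fails.

The theorem has since been extended in two directions. Iljazovi\'c and Su\v{s}i\'c \cite{IS} treated certain noncompact manifolds of higher dimension, such as $\R^n$. They apply the compact theorem to a one-point compactification, which therefore has to be a manifold again. This already excludes the cylinder $S^1\times\R$. Iljazovi\'c \cite{I20} proved (\ref{i2}) for graphs made of finitely many arcs and rays; see \cite{CCHI} for recent work on such graphs. Amir and Hoyrup \cite{AH1,AH2,AH3} developed a general theory for compact spaces, and in \cite{AH2} they leave aside its extension to noncompact ones.

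Here we determine exactly when these implications hold for a topological manifold $M$ of any dimension $n\geq1$. Our main result (Theorem \ref{main}) says that, for all homeomorphic copies $S$ of $M$,
\begin{itemize}
\item (\ref{i2}) holds if and only if $M$ has finitely many components;
\item (\ref{i3}) holds if and only if all but finitely many components of $M$ are rays;
\item (\ref{i1}) holds if and only if $M$ has finitely many components and $\partial M=\emptyset$.
\end{itemize}
The ``if'' parts are unconditional. In particular, $M$ may be nonorientable or nontriangulable, and it may have infinitely many ends. In the ``only if'' parts we assume that some copy of $M$ satisfies the hypothesis of (\ref{i2}), or that of (\ref{i3}) in the second item. Without such an assumption the implications may hold vacuously.

The second item strengthens the theorem of \cite{BI} even in dimension one. We also show that in the first item $\partial S$ is automatically c.c.b., although it may have infinitely many components. Finally, we obtain the corresponding classification of all locally finite graphs (Theorem \ref{main-graph}).

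The main step for manifolds is to attach to each component a single cohomology class, which vanishes after a ball is removed exactly when the ball meets that component. This builds on three earlier ideas: the compactification of \cite{IS}, the use in \cite{AH2} of an essential map from a closed manifold to a sphere which is inessential on proper closed subsets, and the effective presentation of \v{C}ech cohomology \cite{LMN,DM}. For the converse we use small non-surjective self-maps, as Amir and Hoyrup do in their theorem on computable witnesses \cite{AH1}. Our manifolds come with no effective charts, so we have to guess where such maps exist. We also have to keep the boundary computable.

Section \ref{s2} contains definitions. In Sections \ref{s3} and \ref{s4} we compactify and introduce the cohomology classes. Sections \ref{s5} and \ref{s6} contain the positive results for manifolds and for graphs. In Section \ref{s7} we construct noncomputable copies, and in Section \ref{s8} we deduce the classification.

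\section{Basic notions and techniques}\label{s2}

\subsection{Computable metric spaces}
A \textbf{computable metric space} $(X,d,\alpha)$ is a metric space with a dense sequence $\alpha$ such that the numbers $d(\alpha_i,\alpha_j)$ are uniformly computable. Let $I_i=B(\lambda_i,\rho_i)$ be an effective list of the \textbf{rational balls}, whose centers are terms of $\alpha$ and whose radii are positive rationals. Let $\wI_i$ be the corresponding closed balls. A \textbf{rational open set} is a finite, possibly empty, union of rational balls. An \textbf{effectively open set} is the union of a computably enumerable (c.e.) family of them.

We write $I_i\subseteq_F I_j$ if $d(\lambda_i,\lambda_j)+\rho_i<\rho_j$. This implies $\wI_i\subseteq I_j$. Two balls are \textbf{formally disjoint} if $d(\lambda_i,\lambda_j)>\rho_i+\rho_j$. Two rational open sets are formally disjoint if each ball of one is formally disjoint from each ball of the other. These relations between indices are c.e.

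\subsection{Computable sets}
A closed set is \textbf{c.e.}\ if the rational balls which meet it can be enumerated. It is \textbf{co-c.e.}\ if its complement is effectively open, and \textbf{computable} if it is both. A compact set is \textbf{semi-computable} if the rational open sets which cover it can be enumerated.

A set $S$ is \textbf{semi-c.c.b.}\ if its intersection with every closed ball is compact and the sets $S\cap\wI_i$ are uniformly semi-computable. It is \textbf{c.c.b.}\ if it is also c.e. In $\R^m$ and in the Hilbert cube, semi-c.c.b.\ is equivalent to co-c.e.\ \cite[Proposition 3.6]{BI}.

We use the following standard facts, all in their uniform versions (see \cite{BP,AH2}). If $K$ is a semi-computable compact set and $U$ is effectively open, then the condition $K\subseteq U$ is c.e.\ and $K\setminus U$ is semi-computable. Computable images of semi-computable compact sets are semi-computable. A computable real function has a computable maximum and minimum on a nonempty compact c.c.b.\ set.

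\begin{lem}\label{conn}
Let $Y$ be a semi-computable compact set. The following conditions are c.e., uniformly in the data.
\begin{enumerate}
\item No component of $Y$ meets both $P$ and $P'$, where $P,P'\subseteq Y$ are semi-computable compact sets.
\item $L$ meets two different components of $Y$, where $L\subseteq Y$ is given by an enumeration of the rational balls which meet it.
\end{enumerate}
\end{lem}
\begin{proof}
In a compact metric space, two closed sets which are not met by a common component are separated by a partition into two closed sets. Disjoint compact sets can be covered by formally disjoint rational open sets. So each condition is equivalent to the existence of formally disjoint rational open sets $V,V'$ covering $Y$, with $P\subseteq V$ and $P'\subseteq V'$ in the first case, and with both $V$ and $V'$ meeting $L$ in the second.
\end{proof}

\subsection{Manifolds and graphs}
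An \textbf{$n$-manifold}, $n\geq1$, is a second countable Hausdorff space in which each point has an open neighborhood homeomorphic to $\R^n$ or to the half-space $\R^{n-1}\times[0,\infty)$. Its boundary $\partial M$ may be empty, and we put $M^\circ=M\setminus\partial M$. A \textbf{ray} is a space homeomorphic to $[0,\infty)$.

A \textbf{graph} $\Gamma$ is a space homeomorphic to a countable, locally finite, one-dimensional simplicial complex without isolated vertices. By $\partial\Gamma$ we denote the set of its \textbf{endpoints}, that is, vertices of degree one. A \textbf{line} in $\Gamma$ is a closed subset homeomorphic to $\R$. We call $\Gamma$ \textbf{tame} if some compact set meets every circle, every line and every compact component of $\Gamma$. Each 1-manifold is a graph, and it is tame exactly when all but finitely many of its components are rays.

A \textbf{copy} of a space is a homeomorphic subset of some computable metric space.

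\section{Ambient space and compactification}\label{s3}

Let $Q=[0,1]^\N$ with the metric $d_Q(y,y')=\max_k2^{-k}|y_k-y'_k|$, and let $0$ denote its origin. Given $(X,d,\alpha)$, define a computable map $h:X\to Q$ by
\[
h(x)_0=\frac1{1+d(x,\alpha_0)},\qquad h(x)_{k+1}=\frac{h(x)_0}{1+d(x,\alpha_k)}.
\]
If the ball $I_i$ has center $\alpha_k$, put
\[
\theta_i(y)=(1+\rho_i)y_{k+1}-y_0,\qquad U_i=\{y\in Q\mid\theta_i(y)>0\}.
\]
The number $\theta_i(h(x))$ has the sign of $\rho_i-d(x,\lambda_i)$. Hence $h^{-1}(U_i)=I_i$, and so $h$ is a topological embedding. Note that $0\notin U_i$ and $0\notin h(X)$.

We identify $X$ with $h(X)$, and for $S\subseteq X$ we write $S^+=S\cup\{0\}$. For $e\in\N$ let
\[
O_e=\{y\in Q\mid y_0>2^{-e}\}.
\]
The set $X\cap O_e$ is bounded in $(X,d)$, while $X^+\setminus O_e\subseteq[0,2^{-e}]^\N$ has $d_Q$-diameter at most $2^{-e}$.

The next lemma is a concrete form of the compactification in \cite{IS}.

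\begin{lem}\label{plus}
If $S$ is semi-c.c.b., then $S^+$ is a semi-computable compact subset of $Q$. If $S$ is also c.e., then so is $S^+$.
\end{lem}
\begin{proof}
A sequence in $S$ has either a $d$-bounded subsequence or a subsequence tending to $0$. So $S^+$ is compact. An open set $V\subseteq Q$ contains $S^+$ if and only if, for some $e$,
\[
[0,2^{-e}]^\N\subseteq V\quad\text{and}\quad\{x\in S\mid d(x,\alpha_0)\leq2^e\}\subseteq h^{-1}(V).
\]
For rational $V$ this is c.e. Finally, $V$ meets $S^+$ if and only if $0\in V$ or $h^{-1}(V)$ meets $S$.
\end{proof}

Thus $S^+$ is the one-point compactification of $S$, with $0$ isolated if $S$ is compact. If $S$ is a manifold or a graph, its components are open in $S$, so only finitely many of them meet any given $O_e$.

\section{Cohomology classes}\label{s4}

We write $H^n$ for \v{C}ech cohomology of compact pairs and $H^n_c$ for the corresponding cohomology with compact supports, always with coefficients in $\mathbb Z_2$. We need the following classical facts (\cite[Chapter 6]{Sp}, \cite{Bre}).
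\begin{itemize}
\item[(C1)] For a compact pair $(Z,A)$ in $Q$, the group $H^n(Z,A)$ is the direct limit of the groups of the compact pairs which are neighborhoods of $(Z,A)$.
\item[(C2)] $H^n(Z,A)\cong H^n_c(Z\setminus A)$. Enlarging $A$ to $A'$ gives a map $H^n(Z,A')\to H^n(Z,A)$, which corresponds to extension by zero. Restriction to a subpair with the same difference $Z\setminus A$ is an isomorphism.
\item[(C3)] For an $n$-manifold $N$ without boundary, $H^n_c(N)\cong H_0(N;\mathbb Z_2)$, naturally with respect to inclusions of open subsets.
\end{itemize}
By (C2), $H^n_c$ of the half-space is zero, since its one-point compactification is a ball. We say that a class \textbf{vanishes on} a subpair if its restriction to that subpair is zero.

The following lemma is a relative form of the known effective presentation of \v{C}ech cohomology \cite{LMN,DM}. We include a proof.

\begin{lem}\label{eff}
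Let $(Z,A)$ be a pair of semi-computable compact subsets of $Q$, and let $(Z_m,A_m)$, $m\in\N$, be uniformly semi-computable subpairs. There is a list $(u_k)$ of all elements of $H^n(Z,A)$ such that the set
\[
\{(k,m)\mid u_k\text{ vanishes on }(Z_m,A_m)\}
\]
is c.e.
\end{lem}
\begin{proof}
Call a set \emph{cubical} if it has the form $P_0\times[0,1]\times[0,1]\times\cdots$, where $P_0\subseteq[0,1]^l$ is a union of closed cubes of the grid with mesh $2^{-l}$. Finitely many cubical sets can be written with a common $l$. Therefore inclusion between them is decidable, and the cohomology groups of cubical pairs, together with the restriction maps, can be computed by linear algebra. Interiors of cubical sets are uniformly effectively open. Every compact pair has a neighborhood base consisting of cubical pairs.

Enumerate all triples $(P,P',v)$ such that $(P,P')$ is a cubical pair, $Z\subseteq\Int P$, $A\subseteq\Int P'$ and $v\in H^n(P,P')$. Let $u_k$ be the restriction to $(Z,A)$ of the class $v$ in the $k$th triple. By (C1) every class occurs in this list. Again by (C1), $u_k$ vanishes on $(Z_m,A_m)$ if and only if $v$ vanishes on some cubical pair $(R,R')\subseteq(P,P')$ with $Z_m\subseteq\Int R$ and $A_m\subseteq\Int R'$. This condition is c.e.
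\end{proof}

Now let $M$ be a semi-c.c.b.\ $n$-manifold, $Z=M^+$ and $A=(\partial M)^+$. Since $Z\setminus A=M^\circ$, facts (C2) and (C3) show that $H^n(Z,A)$ has a basis $(u_C)$ indexed by the components $C$ of $M$. For every nonempty connected open set $E\subseteq C^\circ$, the class $u_C$ is the image of the generator of $H^n(Z,Z\setminus E)$.

\begin{lem}\label{van}
Let $U\subseteq V$ be open subsets of $Q\setminus\{0\}$. A sum of distinct classes $u_C$ vanishes on $(Z\setminus U,A\setminus V)$ if and only if each component $C$ in the sum satisfies $C\cap U\neq\emptyset$ or $\partial C\cap V\neq\emptyset$.
\end{lem}
\begin{proof}
Suppose $C$ meets $U$. Choose a nonempty connected open set $E\subseteq C^\circ\cap U$. The inclusion of $(Z\setminus U,A\setminus V)$ into $(Z,Z\setminus E)$ factors through $(Z\setminus E,Z\setminus E)$, so $u_C$ vanishes.

Suppose $\partial C$ meets $V$. Choose an open subset $E$ of $C$ which lies in $V$ and is homeomorphic to the half-space. The inclusion of $(Z\setminus U,A\setminus V)$ into $(Z,Z\setminus E^\circ)$ factors through $(Z,Z\setminus E)$, and $H^n(Z,Z\setminus E)=H^n_c(E)=0$. So $u_C$ vanishes again.

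Finally, suppose some $C$ in the sum satisfies neither condition. Then $(C^+,(\partial C)^+)$ is a subpair of $(Z\setminus U,A\setminus V)$. On this subpair $u_C$ is nonzero, by (C2) applied to its inclusion into $(Z,Z\setminus C^\circ)$. Every other class $u_{C'}$ vanishes on it, because $C^+$ is disjoint from $C'$. Hence the sum does not vanish.
\end{proof}

\section{Semi-c.c.b.\ manifolds}\label{s5}

\begin{thm}\label{comp}
Let $M$ be an $n$-manifold in a computable metric space such that $M$ and $\partial M$ are semi-c.c.b. Then for each component $C$ of $M$, both $C$ and $\partial C$ are c.e.
\end{thm}
\begin{proof}
By Lemma \ref{plus}, $Z=M^+$ and $A=(\partial M)^+$ are semi-computable. By Lemma \ref{van},
\begin{align*}
I_i\cap C\neq\emptyset&\iff u_C\text{ vanishes on }(Z\setminus U_i,A\setminus U_i),\\
I_i\cap\partial C\neq\emptyset&\iff u_C\text{ vanishes on }(Z,A\setminus U_i).
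\end{align*}
These pairs are uniformly semi-computable. Fix an index of $u_C$ in the list given by Lemma \ref{eff}. Then both conditions are c.e.\ in $i$.
\end{proof}

Finite unions of c.e.\ sets are c.e., so we obtain the following.

\begin{thm}\label{finite}
Let $M$ be an $n$-manifold with finitely many components in a computable metric space. If $M$ and $\partial M$ are semi-c.c.b., then both are c.c.b.\qed
\end{thm}

The argument tolerates singularities of codimension two, and the singular set need not be effective in any sense.

\begin{prop}
Let $B\subseteq S$ be semi-c.c.b.\ sets. Let $\Sigma$ be a closed subset of $S\setminus B$ of covering dimension at most $n-2$. Suppose $N=S\setminus(B\cup\Sigma)$ is dense in $S$ and is an $n$-manifold without boundary which has finitely many components. Then $S$ is c.c.b.
\end{prop}
\begin{proof}
Let $C$ be a component of $N$, and let $u\in H^n(S^+,B^+)$ be the extension by zero of the generator of $H^n_c(C)$. If $I_i$ meets $C$, then $u$ vanishes on $(S^+\setminus U_i,B^+\setminus U_i)$, as in Lemma \ref{van}. If not, then $C$ is open and closed in $N\setminus I_i$, so its generator is nonzero in $H^n_c(N\setminus I_i)$. In the exact sequence
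\[
H^{n-1}_c(\Sigma\setminus I_i)\to H^n_c(N\setminus I_i)\to H^n_c((S\setminus B)\setminus I_i)
\]
the first group is zero by the dimension assumption. So the restriction of $u$ is nonzero. By Lemma \ref{eff} the closure of $C$ is c.e., and $S$ is a finite union of such closures.
\end{proof}

\section{Semi-c.c.b.\ graphs}\label{s6}

\begin{thm}\label{graph}
Let $\Gamma$ be a tame graph in a computable metric space. If $\Gamma$ is semi-c.c.b.\ and $\partial\Gamma$ is c.c.b., then $\Gamma$ is c.c.b.
\end{thm}
\begin{proof}
Let $Z=\Gamma^+$. Call $T\subseteq\Gamma$ \emph{visible} if there is a c.e.\ family of rational balls, all meeting $\Gamma$, which includes every rational ball meeting $T$. Closures and finite unions of visible sets are visible. We must show that $\Gamma$ is visible. We use the following criterion.
\begin{itemize}
\item[$(*)$] Let $Y,P,P'\subseteq Z$ be semi-computable compact sets such that some continuum in $Y$ meets both $P$ and $P'$. Then the set of points of $\Gamma$ lying on all such continua is visible, uniformly in $Y,P,P'$.
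\end{itemize}
Indeed, by Lemma \ref{conn} we can enumerate the balls $I_i$ for which no component of $Y\setminus U_i$ meets both $P$ and $P'$, and this family has the required properties. Note also that a compact subset of $\Gamma$ has arbitrarily small semi-computable compact neighborhoods in $\Gamma$, namely finite unions of sets $\Gamma\cap\wI_i$.

\emph{Each edge is visible.} An edge $[a,b]$ has an open neighborhood which is a tree, obtained by adding short initial segments of the adjacent edges. Let $Y$ be a semi-computable compact neighborhood of $[a,b]$ inside this tree. If $a\in\partial\Gamma$, let $P=\{a\}$. This set is semi-computable, since it has the form $\partial\Gamma\cap\wI_i$. Otherwise, prolong the edge within $Y$ to a point $a'$ inside another edge at $a$, and let $P$ be a semi-computable compact neighborhood of $a'$ contained in that open edge. Define $P'$ in the same way at $b$. Then $(*)$ applies to all points of $[a,b]$.

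Now choose a finite subgraph $K$ which meets all circles and lines and contains all compact components. Let $F$ be the union of the edges disjoint from $K$, and let $K'$ be the union of the finitely many other edges. Then $F$ is a forest containing no line. So if an interior point of an edge is removed from an infinite component of $F$, exactly one of the two remaining parts is relatively compact; two unbounded parts would give a line by K\"onig's lemma.

\emph{Each infinite simple edge path $R$ in $F$ is visible.} After discarding finitely many edges we may assume $R\cap K'=\emptyset$. Cover $K'$ by finitely many balls $I_i$ which miss $R$, and let $Y$ be $Z$ minus the corresponding sets $U_i$. Then $R^+\subseteq Y\subseteq F^+$. Let $P$ be a nonempty semi-computable compact set inside the first open edge of $R$, and let $P'=\{0\}$. The continuum $R^+$ meets both. Let $y$ be an interior point of a later edge of $R$. The component of $F\setminus\{y\}$ containing $P$ is relatively compact, so it intersects $Y\setminus\{y\}$ in an open and closed subset not containing $0$. Hence every continuum in $Y$ from $P$ to $0$ contains $y$, and $(*)$ applies.

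\emph{The remaining edges.} Each finite component of $F$ meets $K'$, so there are only finitely many of them. Let $\sigma$ be an edge in an infinite component $T$ of $F$, and let $T_\sigma$ be the finite tree which remains on one side when the interior of $\sigma$ is removed.

If $T_\sigma$ contains a vertex $v$ of $K'$, then $\sigma$ lies on the unique infinite simple path in $T$ starting at $v$. There are finitely many such paths, and they are visible.

Otherwise $T_\sigma$ is attached to the rest of $\Gamma$ only through $\sigma$. It then contains an endpoint $x$ of $\Gamma$, and every continuum in $Z$ from $x$ to $0$ contains $\sigma$. The set $\partial\Gamma$ is complete and c.e., so it has a dense computable sequence \cite{BP}. Since $\partial\Gamma$ is discrete, this sequence lists all of it. The finitely many endpoints in compact components are isolated by rational balls and can be effectively omitted. We obtain a computable list $(x_m)$ of the endpoints in noncompact components. Each $x_m$ is joined to $0$ by an arc in $Z$. Applying $(*)$ uniformly in $m$, with $Y=Z$, $P=\{x_m\}$ and $P'=\{0\}$, we see that the union of all edges $\sigma$ of this last kind is visible.
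\end{proof}

\begin{cor}
A semi-c.c.b.\ 1-manifold with c.c.b.\ boundary is c.c.b.\ whenever all but finitely many of its components are rays.\qed
\end{cor}

\section{Noncomputable copies}\label{s7}

Throughout this section $S$ is an $n$-manifold or a graph (in which case $n=1$), and both $S$ and $\partial S$ are c.c.b. We put
\[
Z=S^+,\qquad A=(\partial S)^+,\qquad Z_e=\{z\in Z\mid z_0<2^{-e}\}.
\]
The sets $Z$ and $A$ are computable and compact. The sets $Z_e$ form a neighborhood base at $0$ in $Z$, and $Z_e$ has diameter at most $2^{-e}$.

\subsection{Removable balls}
We call a pair $(e,i)$ \textbf{removable} if there is a continuous map $g:Z\to Z\setminus U_i$ such that
\[
g(0)=0,\qquad g(A)\subseteq A,\qquad d_Q(g(z),z)\leq2^{-e}\ \text{ for all }z\in Z.
\]
It is \textbf{strongly removable} if, for each $\delta>0$, the map $g$ can be chosen so that every point of $A$ is within $\delta$ of $g(A)$. No computability of $g$ is required.

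A \textbf{supply} is a $\Sigma^0_2$ set $G$ of removable pairs such that for each $e$ there is $i$ with $(e,i)\in G$ and $I_i\cap S\neq\emptyset$. A supply is \textbf{strong} if all its pairs are strongly removable.

\begin{prop}\label{priority}
If $S$ has a supply, then it has a copy $S'\subseteq\R^{2n+1}$ such that $S'$ and $\partial S'$ are co-c.e.\ and $S'$ is not c.e. If $S$ has a strong supply, then $\partial S'$ can be made computable.
\end{prop}
\begin{proof}
Write the supply as $G=\{(e,i)\mid\exists w\,\forall t\ R(e,i,w,t)\}$ with $R$ decidable. Let $W_1,W_2,\dots$ list the c.e.\ subsets of $\N$. Let $D_b$ and $\widehat D_b$ be the open and closed rational balls of $\R^{2n+1}$.

Let $\mathcal C$ be the space of continuous maps $\varphi:Z\to\R^{2n+1}$ with $\varphi(0)=0$, with the maximum norm. The countable sum theorem gives $\dim Z\leq n$. By the Menger--N\"obeling theorem, embeddings of such a compact space are dense among its maps to $\R^{2n+1}$ \cite[Chapter V]{HW}. After a translation, this shows that embeddings are dense in $\mathcal C$. By the Stone--Weierstrass theorem, so is the set $\mathcal F$ of maps given by rational polynomials in finitely many coordinates without constant term. For $c\in\mathcal F$ we can compute a Lipschitz constant $L(c)$ with respect to $d_Q$.

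\emph{Steps.} At the start of stage $s$ we have a finite list of \emph{levels} $(c_0,r_0),\dots,(c_l,r_l)$, where $c_k\in\mathcal F$ and $r_k>0$ is rational. Some levels are \emph{marked}. We put $f_s=c_l$. Initially the list consists of $(c_0,r_0)=(0,1)$, and this level never changes.

For $1\leq k\leq l+1$, a \emph{$k$-step} is a pair $(c,r)$ with $c\in\mathcal F$ and rational $r\in(0,2^{-k}]$ such that:
\begin{itemize}
\item[(S1)] $\|c-c_{k-1}\|+r<r_{k-1}$;
\item[(S2)] $|c(z)-c(z')|>2r$ whenever $z,z'\in Z$ and $d_Q(z,z')\geq2^{-k}$;
\item[(S3)] $c(Z)$ and $c(A)$ lie in the open $2^{-s}$-neighborhoods of $f_s(Z)$ and $f_s(A)$, respectively. In the strong case we also require that $f_s(A)$ lie in the open $2^{-s}$-neighborhood of $c(A)$.
\end{itemize}
Being a $k$-step is a c.e.\ condition, and (S3) is an open condition on $c$. If $\varphi\in\mathcal C$ satisfies (S3) and $\|\varphi-c_{k-1}\|<r_{k-1}$, then there are $k$-steps with $\|c-\varphi\|$ and $r$ arbitrarily small. To find them, approximate $\varphi$ by an embedding and the embedding by an element of $\mathcal F$.

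\emph{Stage $s$.} Consider the tuples $(k,b,e,i,w)$ such that $1\leq k\leq l$, level $k$ is unmarked, $b,e,i,w\leq s$, and $b$ is enumerated in $W_k$ within $s$ steps. For each of them compute, with error less than $2^{-s}$, the numbers
\begin{align*}
\beta&=r_{k-1}-\|f_s-c_{k-1}\|-2^{-e}L(c_{k-1}),\\
\mu&=\min_{z\in Z}\max\{\theta_i(z),\dist(f_s(z),\widehat D_b)\}.
\end{align*}
Note that $\mu>0$ if and only if $f_s(Z\setminus U_i)\cap\widehat D_b=\emptyset$. Call the tuple a \emph{candidate} if both approximations exceed $2^{-s}$. In that case $\beta,\mu>0$.

For each candidate run two searches in parallel, until one succeeds:
\begin{itemize}
\item for a number $t$ such that $R(e,i,w,t)$ fails;
\item for a $k$-step $(c,r)$ with $\dist(c(Z),\widehat D_b)>r$.
\end{itemize}
One of them does succeed. Indeed, if there is no such $t$, then $(e,i)\in G$. Take a map $g$ witnessing removability, and let $\varphi=f_s\circ g$. Then $\varphi(Z)$ misses $\widehat D_b$, since $\mu>0$. The map $\varphi$ satisfies (S3), provided that in the strong case $\delta$ is chosen small enough. Moreover,
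\[
\|\varphi-c_{k-1}\|\leq\|f_s\circ g-c_{k-1}\circ g\|+\|c_{k-1}\circ g-c_{k-1}\|\leq r_{k-1}-\beta<r_{k-1}.
\]
So a suitable step exists close to $\varphi$.

If some candidates produce steps, choose one with least $k$. Replace level $k$ by its step, mark that level, and delete all later levels. Otherwise find an $(l+1)$-step, which exists close to $f_s$, and append it as an unmarked level. This ends stage $s$.

\emph{Verification.} Each level eventually becomes permanent. Indeed, after the last change to the levels below $k$, level $k$ is appended, and afterwards it is replaced at most once. From now on $(c_k,r_k)$ denote the permanent values. By (S1), $\|f_s-c_k\|<r_k\leq2^{-k}$ for all large $s$. So $f_s$ converges uniformly to some $f\in\mathcal C$, and $\|f-c_k\|\leq r_k$ for all $k$. By (S2), $f$ is injective, and hence an embedding.

By (S3), $f(Z)$ lies in the closed $2^{1-s}$-neighborhood of $f_s(Z)$ for every $s$. Since $f_s\to f$, it equals the intersection of these neighborhoods. Thus $f(Z)$ is co-c.e., and the same argument applies to $f(A)$. In the strong case the Hausdorff distance between $f(A)$ and $f_s(A)$ is at most $2^{1-s}$, so $f(A)$ is computable.

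Suppose that $W_k=\{b\mid D_b\cap f(Z)\neq\emptyset\}$ for some $k$. The permanent level $k$ is unmarked, since otherwise $f(Z)$ would miss $\widehat D_b$ for some $b\in W_k$. By (S1) we have $\|f-c_{k-1}\|<r_{k-1}$, so we can choose $e$ with
\[
\|f-c_{k-1}\|+2^{-e}L(c_{k-1})<r_{k-1}.
\]
Choose $i$ and $w$ such that $R(e,i,w,t)$ holds for all $t$ and there is a point $z\in Z\cap U_i$. Since $f$ is injective, some ball $D_b$ contains $f(z)$ and satisfies $\widehat D_b\cap f(Z\setminus U_i)=\emptyset$. Then $b\in W_k$. For the tuple $(k,b,e,i,w)$, the numbers $\beta$ and $\mu$ have positive limits as $s\to\infty$. So this tuple is a candidate at all large stages, and it always produces a step. This contradicts the permanence of the levels up to $k$. Hence $f(Z)$ is not c.e.

Finally, let $\iota(x)=x/|x|^2$, a computable involution of $\R^{2n+1}\setminus\{0\}$, and let $S'=\iota(f(S))$. Since $f(Z)$ is bounded, the complement of $S'$ is the union of a small rational ball about the origin and $\iota(\R^{2n+1}\setminus f(Z))$. So $S'$ is co-c.e., and likewise $\partial S'=\iota(f(\partial S))$. If $S'$ were c.e., then $f(Z)=\iota(S')\cup\{0\}$ would be c.e. In the strong case $\partial S'$ is c.e.\ because $f(A)$ is.
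\end{proof}

\subsection{Existence of supplies}

\begin{lem}\label{sup1}
If $S$ has infinitely many compact components, then it has a strong supply.
\end{lem}
\begin{proof}
If only finitely many compact components meet $\partial S$, choose $e_0$ so that these are disjoint from $Z_{e_0}$. Otherwise let $e_0=0$. Put $(e,i)$ into $G$ if $\wI_i\cap\partial S=\emptyset$ and there are formally disjoint rational open sets $V,V'\subseteq Q$ covering $Z$ with
\[
0\in V',\qquad S\cap\wI_i\subseteq V,\qquad Z\setminus V'\subseteq Z_{\max\{e,e_0\}}.
\]
The set $G$ is c.e. For each $e$, some compact component lies in $Z_{\max\{e,e_0\}}$. A small ball about a non-boundary point of that component gives a pair $(e,i)\in G$ with $I_i\cap S\neq\emptyset$.

Let $(e,i)\in G$ and $\delta>0$. The set $P=Z\cap V$ is a finite union of compact components. If $P\cap A=\emptyset$, let $g$ be $0$ on $P$ and the identity elsewhere. Otherwise, by the choice of $e_0$, infinitely many compact components meet $\partial S$. Choose a $\delta$-dense set $\{x_1,\dots,x_m\}$ in $P\cap A$. Choose distinct compact components $C_1,\dots,C_m\subseteq Z_e\setminus P$ which meet $\partial S$ and lie within $\delta$ of $0$. Let $g$ be $0$ on $P$, the constant $x_j$ on $C_j$, and the identity elsewhere. In both cases $g$ has all the required properties.
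\end{proof}

In the next two proofs we abbreviate $I_{i_p}$ and $U_{i_p}$ to $I^p$ and $U^p$.

\begin{lem}\label{sup2}
Let $S$ be an $n$-manifold, $n\geq2$, with infinitely many components, only finitely many of which are compact. Then $S$ has a strong supply.
\end{lem}
\begin{proof}
Choose $e_0$ so that every compact component meets $O_{e_0}$. Given $e$, write $O=O_{\max\{e,e_0\}}$. Let $(u_k)$ be the list from Lemma \ref{eff} for all the pairs which occur in (d) below. Put $(e,i_1)$ into $G$ if there are $i_2,\dots,i_5$ and $k$ such that:
\begin{itemize}
\item[(a)] $I^1\subseteq_FI^2\subseteq_F\dots\subseteq_FI^5$ and $\wI^4\cap\partial S=\emptyset$;
\item[(b)] $S\cap I^1$ lies in one component of $S\cap\wI^5$;
\item[(c)] $S\cap(I^4\setminus\wI^3)$ lies in one component of $(S\cap\wI^5)\setminus I^2$;
\item[(d)] $u_k$ does not vanish on $(Z\setminus O,A\setminus O)$, but it vanishes on the pair obtained from this one by removing $U^1$.
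\end{itemize}
Condition (a) is c.e. Conditions (b) and (c) are $\Pi^0_1$ by Lemma \ref{conn}, since $S$ is c.e. Condition (d) is the conjunction of a $\Pi^0_1$ and a c.e.\ condition. Hence $G$ is $\Sigma^0_2$.

Given $e$, take a component $C$ which misses $O$, and a point $x\in C^\circ$. We choose balls containing $x$, each formally contained in the previous one. Choose $I^5$, and an open set $E\cong\R^n$ with $x\in E\subseteq C^\circ\cap I^5$. Choose $I^4$ with $S\cap\wI^4\subseteq E$, and then $I^3$. Let $E'\subseteq I^3$ be a closed coordinate ball of $E$ centered at $x$. Choose $I^2$ with $S\cap I^2\subseteq E'$, and then $I^1$. Conditions (a) and (b) hold. Condition (c) holds because $E\setminus E'$ is connected for $n\geq2$. Condition (d) holds with $u_k=u_C$, by Lemma \ref{van}. So $(e,i_1)\in G$, and $I^1$ meets $S$.

It remains to show that every $(e,i_1)\in G$ is strongly removable. By (d) and Lemma \ref{van}, some component $C$ misses $O$ and meets $I^1$. This component is noncompact, and by (b) it contains $S\cap I^1$.

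Any two points of $C\setminus I^4$ are joined by a path in $C\setminus\wI^1$. To see this, take any path between them in $C$. If it meets $\wI^3$, it passes through $I^4\setminus\wI^3$ just before its first visit to $\wI^3$ and just after its last visit. By (c), the two points so obtained lie in a connected subset of the manifold $S\setminus\wI^1$. So the part of the path between them can be replaced by a path in that manifold.

A connected noncompact manifold admits a proper map from $[0,\infty)$, and in $Z$ such a map converges to $0$. Consequently, every point of $\partial C$ is joined to $0$ by a path in $C^+\setminus U^1$. Likewise, every point of a noncompact component $L$ of $\partial C$ is joined to $0$ by a path in $L^+$.

Let $\delta>0$. Choose a finite subset of $\partial C$ which is $\delta$-dense with respect to $d_Q$. Let $L_1,\dots,L_m$ be the components of $\partial C$ which it meets, with $m=0$ if $\partial C=\emptyset$. Choose paths $\gamma_j:[0,2]\to C^+\setminus U^1$ such that:
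\begin{itemize}
\item $\gamma_j(0)=0$;
\item $\gamma_j([1,2])$ lies in $L_j$ and contains all the chosen points of $L_j$;
\item if $L_j$ is noncompact, the whole path lies in $L_j^+$.
\end{itemize}
Let $K_j=L_j$ if $L_j$ is compact, and otherwise let $K_j$ be an arc in $L_j$. Since $n\geq2$, each $K_j$ is a continuum with more than one point. Choose disjoint open neighborhoods $V_j$ of the sets $K_j$ in $C$, with $V_j\cap\partial C\subseteq L_j$. By Tietze's theorem there are continuous functions $\phi_j:C\to[0,2]$ with compact support in $V_j$ and with $\phi_j(K_j)=[1,2]$.

Let $g$ be $\gamma_j\circ\phi_j$ on $V_j$, let it be $0$ on the rest of $C$, and let it be the identity on $Z\setminus C$. This map is continuous and its image misses $U^1$. It moves points only within $C^+$, whose diameter is at most $2^{-e}$. It maps $\partial C$ into $(\partial C)^+$, and $g(\partial C)$ contains all the chosen points. Thus $(e,i_1)$ is strongly removable.
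\end{proof}

\begin{lem}\label{sup3}
Let $S$ be a graph with finitely many compact components. If $S$ is not tame, it has a strong supply. If $\partial S$ is infinite, it has a supply.
\end{lem}
\begin{proof}
First note that $Z$ is locally path connected, also at $0$. Indeed, if $K$ is a finite subgraph containing the compact components, then only finitely many components of $S\setminus K$ are relatively compact. The other components, together with $0$, form a path connected neighborhood of $0$.

Put $(e,i_1)$ into $G$ if there are $i_2,i_3,i_4$ such that $I^1\subseteq_F\dots\subseteq_FI^4$, $S\cap\wI^4\subseteq Z_e$, and the set
\[
L=\bigl(S\cap(I^4\setminus\wI^3)\bigr)\cup\{0\}
\]
lies in one component of $Z\setminus(O_{e+1}\cup U^2)$. For the first assertion, require also $\wI^4\cap\partial S=\emptyset$. By Lemma \ref{conn}, $G$ is $\Sigma^0_2$.

Let $(e,i_1)\in G$. Then $L$ lies in one path component $\Omega$ of the open subset $Z_e\setminus\wI^1$ of $Z$. After subdividing $S$, choose a finite subgraph $P\subseteq I^4$ whose interior in $S$ contains $S\cap\wI^3$. The frontier of $P$ consists of vertices lying in $L$. Let $g$ be the identity outside the interior of $P$, and let it be $0$ at the vertices in that interior. Extend $g$ over the edges of $P$ by paths in $\Omega$. This map shows that $(e,i_1)$ is removable. If $\wI^4\cap\partial S=\emptyset$, then $g$ is the identity on $A$, so the pair is strongly removable.

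Given $e$, let $N\subseteq Z_{e+1}$ be a path connected neighborhood of $0$. If $S$ is not tame, then $N$ contains a circle or a line of $S$, and a line together with $0$ is a circle in $Z$. In this case let $x$ be an interior point of an edge $\sigma$ of that circle. For the second assertion, let $x$ be an endpoint of $S$ whose edge $\sigma$ lies in $N$. In either case $N\setminus E$ is connected for every small interval $E\subseteq\sigma$ which is an open neighborhood of $x$. Choose formally nested balls about $x$: first $I^4$, with $S\cap\wI^4\subseteq\sigma$ containing no vertex other than possibly $x$; next $I^3$; then such an interval $E\subseteq I^3$; and finally $I^2$ and $I^1$ with $S\cap I^2\subseteq E$. Then $L\subseteq N\setminus E\subseteq Z\setminus(O_{e+1}\cup U^2)$, so $(e,i_1)\in G$.
\end{proof}

\section{The classification}\label{s8}

\begin{thm}\label{main}
Let $M$ be an $n$-manifold, $n\geq1$.
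\begin{enumerate}
\item[(i)] Suppose $M$ has a semi-c.c.b.\ copy with semi-c.c.b.\ boundary. Then (\ref{i2}) holds for all copies of $M$ if and only if $M$ has finitely many components. Implication (\ref{i1}) holds for all copies if and only if, in addition, $\partial M=\emptyset$.
\item[(ii)] Suppose $M$ has a semi-c.c.b.\ copy with c.c.b.\ boundary. Then (\ref{i3}) holds for all copies of $M$ if and only if all but finitely many components of $M$ are rays.
\end{enumerate}
\end{thm}

\begin{thm}\label{main-graph}
Let $\Gamma$ be a graph.
\begin{enumerate}
\item[(i)] Suppose $\Gamma$ has a semi-c.c.b.\ copy whose set of endpoints is semi-c.c.b. Then (\ref{i2}) holds for all copies of $\Gamma$ if and only if $\Gamma$ is tame and $\partial\Gamma$ is finite. Implication (\ref{i1}) holds for all copies if and only if $\Gamma$ is tame and $\partial\Gamma=\emptyset$.
\item[(ii)] Suppose $\Gamma$ has a semi-c.c.b.\ copy whose set of endpoints is c.c.b. Then (\ref{i3}) holds for all copies of $\Gamma$ if and only if $\Gamma$ is tame.
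\end{enumerate}
\end{thm}

\begin{proof}[Proof of both theorems]
The case $n=1$ of Theorem \ref{main} is contained in Theorem \ref{main-graph}. So for manifolds we may assume $n\geq2$, in which case no component is a ray.

Sufficiency follows from Theorems \ref{finite} and \ref{graph}. Here we use that a finite semi-c.c.b.\ set is c.c.b., since each of its points forms a semi-computable singleton and is therefore computable.

For necessity, let $S\subseteq X$ be the given copy. If $S$ is not c.e., it is itself a counterexample, so assume that $S$ is c.c.b.

In (ii), suppose the stated condition fails. Lemmas \ref{sup1}, \ref{sup2} and \ref{sup3} provide a strong supply. Proposition \ref{priority} then gives a copy for which (\ref{i3}) fails.

For (i), consider for $t>0$ the set
\[
S_t=(S\times\{0\})\cup(\partial S\times[0,t])\subseteq X\times\R.
\]
It is homeomorphic to $S$, and $\partial S_t=\partial S\times\{t\}$. This is clear for graphs. For manifolds it follows from Brown's theorem that the boundary has a collar \cite{Bro}.

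Suppose the stated condition for (\ref{i2}) fails. If $\partial S$ is c.e., the same three lemmas provide a supply, and Proposition \ref{priority} gives a copy for which (\ref{i2}) fails. If $\partial S$ is not c.e., then $S_1$ is such a copy. Indeed, $S_1$ and $\partial S_1$ are semi-c.c.b., but $S_1$ is not c.e., since $I_i$ meets $\partial S$ if and only if $I_i\times(0,\infty)$ meets $S_1$.

Finally, (\ref{i1}) and (\ref{i2}) coincide when the boundary is empty. If $\partial S\neq\emptyset$, let $t>0$ be a noncomputable limit of a decreasing computable sequence of rationals. Then $S_t$ is semi-c.c.b. It is not c.e., since otherwise $t$ could also be approximated effectively from below. So (\ref{i1}) fails.
\end{proof}

All our proofs relativize. Relative to a suitable oracle, every manifold has a c.c.b.\ copy with c.c.b.\ boundary, because it embeds as a closed subset of a Euclidean space. The existence assumptions therefore disappear in the relativized statement, which is the noncompact analogue of the strong computable type of \cite{AH2}.

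\begin{cor}
Let $M$ be any manifold. Implication (\ref{i2}) holds for all copies of $M$ relative to every oracle if and only if $M$ has finitely many components. Implication (\ref{i3}) does so if and only if all but finitely many components of $M$ are rays.\qed
\end{cor}

\begin{thebibliography}{99}
\bibitem{AH1} D. E. Amir, M. Hoyrup. Computability of finite simplicial complexes. ICALP 2022; arXiv:2202.04945.
\bibitem{AH2} D. E. Amir, M. Hoyrup. Strong computable type. arXiv:2210.08309.
\bibitem{AH3} D. E. Amir, M. Hoyrup. The surjection property and computable type. arXiv:2306.14542.
\bibitem{BP} V. Brattka, G. Presser. Computability on subsets of metric spaces. \emph{Theoret. Comput. Sci.} 305, 2003.
\bibitem{Bre} G. E. Bredon. \emph{Sheaf Theory}, second edition. Springer, 1997.
\bibitem{Bro} M. Brown. Locally flat imbeddings of topological manifolds. \emph{Ann. of Math.} 75, 1962.
\bibitem{BI} K. Burnik, Z. Iljazovi\'c. Computability of 1-manifolds. \emph{Log. Methods Comput. Sci.} 10(2:8), 2014.
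\bibitem{CCHI} V. \v{C}a\v{c}i\'c, M. \v{C}elar, M. Horvat, Z. Iljazovi\'c. Computable approximations of semicomputable graphs. \emph{Log. Methods Comput. Sci.} 22(1:28), 2026.
\bibitem{DM} R. G. Downey, A. G. Melnikov. Computably compact metric spaces. \emph{Bull. Symb. Log.} 29(2), 2023.
\bibitem{HW} W. Hurewicz, H. Wallman. \emph{Dimension Theory}. Princeton University Press, 1941.
\bibitem{I13} Z. Iljazovi\'c. Compact manifolds with computable boundaries. \emph{Log. Methods Comput. Sci.} 9(4:19), 2013.
\bibitem{I20} Z. Iljazovi\'c. Computability of graphs. \emph{Math. Log. Q.} 66, 2020.
\bibitem{IS} Z. Iljazovi\'c, I. Su\v{s}i\'c. Semicomputable manifolds in computable topological spaces. \emph{J. Complexity} 45, 2018; arXiv:1701.04642.
\bibitem{LMN} M. Lupini, A. Melnikov, A. Nies. Computable topological abelian groups. arXiv:2105.12897.
\bibitem{Mi} J. S. Miller. Effectiveness for embedded spheres and balls. \emph{Electron. Notes Theor. Comput. Sci.} 66, 2002.
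\bibitem{Sp} E. H. Spanier. \emph{Algebraic Topology}. McGraw-Hill, 1966.
\end{thebibliography}

\end{document}
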